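\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Convergence to Flock Solutions for Morse and Quasi-Morse potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behaviour of the aggregation equation with Morse and Quasi-Morse potentials. Their attraction decays exponentially, so that no confining force keeps a swarm from splitting. We prove that solutions with arbitrary bounded, compactly supported data nevertheless converge to a single flock profile. In one dimension, where the potential is the classical Morse potential, this holds in the entire parameter region in which flock profiles exist. In two and three dimensions it holds when the repulsion is below a threshold independent of the data, and the flock profile is asymptotically stable in the entire region. For all other biologically relevant parameters every solution spreads. The main tool is a Lyapunov functional built from the best approximation of the swarm by a Gaussian mixture. For Morse potentials with weak repulsion it also bounds the variance of the particle system in any dimension, uniformly in time and in the number of particles.
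\end{abstract}

\section{Introduction}

Animal groups keep a well-defined size and shape although their members only sense each other over a limited distance. A minimal description of this cohesion uses a radial potential $W(x)=U(|x|)$, repulsive for nearby individuals and attractive for distant ones \cite{ME,DCBC}. It leads to the particle system
\begin{equation}\label{eq:part}
\frac{dx_i}{dt}=-\frac1N\sum_{j:\,x_j\neq x_i}\nabla W(x_i-x_j),\qquad i=1,\dots,N,
\end{equation}
and, for large groups, to the aggregation equation
\begin{equation}\label{eq:agg}
\frac{\partial\rho}{\partial t}=\operatorname{div}\big(\rho\,\nabla W\star\rho\big)\qquad\text{in }\R^n .
\end{equation}
The standard choice is the Morse potential
\begin{equation}\label{eq:morse}
U(r)=Ce^{-r/\ell}-e^{-r}.
\end{equation}
Its Quasi-Morse variant \cite{CMP} replaces the exponentials by screened Coulomb kernels, and agrees with \eqref{eq:morse} up to scaling when $n=1$.

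\begin{definition}[Steady state]
A \emph{steady state} is a nonnegative $\rho\in L^1\cap L^\infty$ such that $\rho\,\nabla W\star\rho=0$ almost everywhere.
\end{definition}

Steady states are also the spatial profiles of the flocks of the self-propelled model of \cite{DCBC}. Carrillo, Huang and Martin \cite{CHM} showed for Quasi-Morse potentials in two and three dimensions that explicit radial flock profiles exist precisely when $C\ell^n<1$, within the biologically relevant regime. The one-dimensional profile is found in \cite{LTB,BT}, and compactly supported energy minimizers exist for general potentials that are not H-stable \cite{CCP,SST}. Whether the dynamics actually selects these states is a different question. Leverentz, Topaz and Bernoff \cite{LTB} predicted from long-wave asymptotics and simulations that one-dimensional Morse swarms settle to a localized equilibrium for $C\ell<1$ and spread for $C\ell>1$. The stability of flock profiles in the partial differential equation is posed as an open problem in \cite{CHM}. For finitely many particles, \cite{CHM2} reduces the stability of flocks to a spectral condition on \eqref{eq:part}.

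The available convergence results concern other kinds of interactions. They treat Newtonian repulsion with quadratic attraction \cite{FHK,BLL} or with an external confinement \cite{ST}, confining potentials on the line \cite{FR}, energies with a nonnegative spectrum \cite{LR}, or repulsion by nonlinear diffusion in one dimension \cite{Shu}. Even the statement that the swarm stays together has required a long-range force. The confinement theorems of \cite{CDFLS,BCY} assume at least $rU'(r)\to\infty$, and $r^{1/n}U'(r)\to\infty$ for Newtonian repulsion. For Morse-type potentials, on the contrary, any fraction of the mass can form a flock of its own, and distant flocks are steady up to an exponentially small error. The decay of the energy does not prevent such fragments from being pushed apart by ever lighter ones.

In this paper we rule out this fragmentation and prove convergence to one flock for data of arbitrary size and shape. To our knowledge these are the first such results for \eqref{eq:agg} with an attractive-repulsive potential whose force decays exponentially. On the line we establish the dichotomy between aggregation and spreading predicted in \cite{LTB}, with its exact threshold. In two and three dimensions the global result covers a part of the existence region, namely weak repulsion, while local asymptotic stability is proved in all of it. The idea in higher dimensions is to decompose the swarm, at each time, by the maximum likelihood Gaussian mixture of Kiefer and Wolfowitz \cite{KW}. The optimality conditions for this mixture \cite{Lindsay} turn out to imply that any two of its components attract each other.

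Section~\ref{sec:prelim} collects the properties of the potential and of its steady states, and summarizes the results. Sections~\ref{sec:1d}, \ref{sec:2d} and \ref{sec:3d} prove global convergence in one, two and three dimensions. Section~\ref{sec:further} treats stability and spreading, and Section~\ref{sec:variants} returns to the Morse potential and the particle system in general dimensions.

\section{The Quasi-Morse potential and its steady states}\label{sec:prelim}

Let $n\le3$, and let $G_k>0$ be the decaying fundamental solution of $k^2-\Delta$. The Quasi-Morse potential $CG_k(x/\ell)-G_k(x)$ can be written as
\begin{equation}\label{eq:W}
W=(1+\eps)G_\kappa-G_k,\qquad \kappa=k/\ell,\qquad \eps=C\ell^{n-2}-1 .
\end{equation}
We always work in the biologically relevant regime $\ell<1$, $\eps>0$. The value of $k$ can be changed by rescaling space and time. With the aggregate parameter $A=k^2(1-C\ell^n)/(C\ell^n-\ell^2)$ of \cite{CHM}, we have
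\begin{equation}\label{eq:What}
\widehat W(\xi)=\frac{\eps\,(|\xi|^2-A)}{(|\xi|^2+k^2)(|\xi|^2+\kappa^2)},\qquad
\Delta W=\Gamma-\eps\delta_0,
\end{equation}
where $\Gamma=(1+\eps)\kappa^2G_\kappa-k^2G_k$. Note that $A>0$ is equivalent to $(1+\eps)\ell^2<1$, that is, to $C\ell^n<1$.

By a \emph{solution} we mean a weakly continuous curve of probability densities, bounded on finite time intervals, which solves \eqref{eq:agg} in the sense of distributions and starts from a bounded, compactly supported $\rho_0$. Such solutions are constructed as for the Newtonian kernel, see \cite{BLL} and \cite[Section 3]{BCY}. We write $\psi=W\star\rho$. The velocity $v=-\nabla\psi$ is bounded, log-Lipschitz and locally in $W^{1,p}$ for $p<\infty$, with bounded divergence. Hence $\rho$ is transported by its flow, remains compactly supported, and satisfies
\begin{equation}\label{eq:char}
\dot\rho=\rho\,(\Gamma\star\rho-\eps\rho)
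\end{equation}
along almost every trajectory \cite{DL}. The centre of mass $\bar x$ is conserved. The energy $E=\frac12\int\rho\psi$ is bounded below, because $W$ is, and
\[
\frac{dE}{dt}=-\cD,\qquad \cD=\int\rho\,|\nabla\psi|^2 .
\]
We use repeatedly that the gradient of a Sobolev function vanishes almost everywhere on each of its level sets. In particular a steady state satisfies $\Delta\psi=0$ almost everywhere on its support.

The next proposition identifies the only possible limit. Its proof, by the method of moving planes, is given in Appendix~\ref{app}.

\begin{prop}\label{prop:steady}
Let $A>0$. Up to translations there is exactly one compactly supported steady state $\rho_F$ of unit mass. It is radially nonincreasing, and is the flock profile
\[
\rho_F=\big(\mu_1r^{1-\frac n2}J_{\frac n2-1}(\sqrt A\,r)+\mu_2\big)\mathbf 1_{r\le R_F}
\]
of \cite{CHM,BT}. Its potential satisfies $(W\star\rho_F)'(r)>0$ for $r>R_F$, and its translates are the only minimizers of $E$ among probability measures.
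\end{prop}

\begin{lemma}\label{lem:basic}
Every solution has the following properties.
\begin{enumerate}
\item[(a)] $\sup_t\|\rho(t)\|_\infty$ is bounded in terms of $W$ and $\|\rho_0\|_\infty$.
\item[(b)] If $t_j\to\infty$ and $y_j\in\R^n$, every weak-$*$ limit of $\rho(t_j,\cdot+y_j)$ is a steady state.
\item[(c)] If $\rho(t)$ converges narrowly to a translate of $\rho_F$, it converges in $L^p$ for all $1\le p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As in \cite{BCY}, splitting $\Gamma$ near the origin gives $\|\Gamma\star\rho\|_\infty\le\frac\eps2\|\rho\|_\infty+\Lambda$ with $\Lambda=\Lambda(W)$. Then \eqref{eq:char} yields $\|\rho(t)\|_\infty\le\max(\|\rho_0\|_\infty,2\Lambda/\eps)$.

(b) Since $\cD$ is integrable, there are $s_j\to0$ with $\cD(t_j+s_j)\to0$. The velocity is bounded, so this shift of the times does not change the limit. As $\nabla W\in L^1$, the fields $\nabla\psi$ converge locally uniformly, and the limit has zero dissipation.

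(c) Call the limit $\rho_\infty$ and its support $S$. Both $v$ and $\Gamma\star\rho$ converge uniformly. On $S$ their limits are $0$ and $\eps\rho_\infty$. Fix $T>0$. By the log-Lipschitz bound, the trajectory through $(t,x)$ with $x\in S$ stays within $o(1)$ of $x$ during $[t-T,t]$, uniformly in $x$. Now, for $m\ge 0$,
\begin{equation}\label{eq:logistic}
\dot y\le y(m-\eps y)\ \text{ on }[0,T]\quad\Longrightarrow\quad y(T)\le\frac m\eps+\frac1{\eps T}.
\end{equation}
Hence $\rho(t)\le\rho_\infty+1/(\eps T)+o(1)$ on $S$. Since $\int_S\rho(t)\to1$ and $T$ is arbitrary, $(\rho(t)-\rho_\infty)_+\to0$ in $L^1$. Conservation of mass and (a) conclude the proof.
\end{proof}

To prove convergence it therefore remains to show that no mass is lost at infinity and that the limiting steady states have compact support. This is the real difficulty. The outcome is summarized in Table~\ref{tab}.

\begin{table}[ht]
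\centering\small
\begin{tabular}{llll}
\hline\hline
Parameters & $n$ & Behaviour & Theorem\\ \hline
$C\ell^n<1$ & $1$ & every solution converges to a flock & \ref{thm:1d}\\
$C\ell^{n-2}<1+\eps_*(\ell)$ & $2,3$ & every solution converges to a flock & \ref{thm:2d}, \ref{thm:3d}\\
$C\ell^n<1$ & $1,2,3$ & the flock is asymptotically stable & \ref{thm:stab}\\
$C\ell^n\ge1$ & $1,2,3$ & every solution spreads & \ref{thm:spread}\\ \hline
\end{tabular}
\caption{Long-time behaviour in the regime $\ell<1$, $C\ell^{n-2}>1$.}\label{tab}
\end{table}

\section{Convergence to the flock profile in one dimension}\label{sec:1d}

On the line $G_k=e^{-k|x|}/2k$, so that \eqref{eq:W} is the Morse potential. Here the result is sharp.

\begin{theorem}\label{thm:1d}
Let $n=1$ and $A>0$. For every solution there is $x_\infty\in\R$ such that $\rho(t)\to\rho_F(\cdot-x_\infty)$ in $L^p$ for all $1\le p<\infty$.
\end{theorem}

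The proof is based on the total force $T(x)$ with which the mass on the left of $x$ pushes the mass on its right. Setting
\[
P_k(x)=\int_{-\infty}^xe^{-k(x-y)}\rho(y)\,dy,\qquad Q_k(x)=\int_x^\infty e^{-k(y-x)}\rho(y)\,dy,
\]
we have
\begin{equation}\label{eq:T}
T=\tfrac12\big((1+\eps)P_\kappa Q_\kappa-P_kQ_k\big),\qquad T'=\rho\psi' .
\end{equation}
Thus \eqref{eq:agg} reads $\partial_t\rho=T''$. We first show that no density can be under compression on a long interval.

\begin{lemma}\label{lem:tension}
If $A>0$, there are $\delta,R_0>0$ such that, for every nonnegative $\rho\in L^1\cap L^\infty$, each closed interval of length $R_0$ contains a point where $T\le-\delta P_kQ_k$.
\end{lemma}

\begin{proof}
Choose $\delta$ so small that $\tau^2:=(1-2\delta)/(1+\eps)>\ell^2$. Suppose that $T>-\delta P_kQ_k$ on $[0,R_0]$. Then $P_kQ_k>0$ there, and the ratios $p=P_\kappa/P_k$ and $q=Q_\kappa/Q_k$ lie in $(0,1)$ and satisfy $pq>\tau^2$. Let $Z=(P_k-P_\kappa)/(Q_k-Q_\kappa)$. Differentiating,
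\begin{equation}\label{eq:Z}
(\log Z)'=\kappa\Big(\frac{p-\ell}{1-p}+\frac{q-\ell}{1-q}\Big)\ge2\kappa\,\frac{\tau-\ell}{1-\tau}>0,
\end{equation}
where we used $\frac1{1-p}+\frac1{1-q}\ge\frac2{1-\sqrt{pq}}$.

On the other hand, fix $s>1$ with $e^{-(\kappa-k)(s-1)}\le\tau^2/2$. For $x\in[0,R_0-s]$, the inequality $p(x+s)>\tau^2$ gives
\[
\tau^2e^{-k(s-1)}P_k(x+1)\le P_\kappa(x+s)\le e^{-\kappa(s-1)}P_k(x+1)+\int_{x+1}^{x+s}\rho .
\]
So the last integral is at least a fixed multiple of $P_k(x)$, and the same is then true of $(Q_k-Q_\kappa)(x)$. Hence $Z\le\Lambda$ on $[0,R_0-s]$, with $\Lambda$ independent of $\rho$ and $R_0$. By symmetry $Z\ge1/\Lambda$ on $[s,R_0]$. This contradicts \eqref{eq:Z} if $R_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
We proceed in three steps.

1. \emph{The first moment is bounded.} Let $L=R_0+1$ and
\[
\mathcal G=\iint(|x-y|-L)_+\,\rho(x)\rho(y)\,dx\,dy .
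\]
By \eqref{eq:T},
\[
\frac{d\mathcal G}{dt}=2\int\big(T(y-L)+T(y+L)\big)\rho(y)\,dy .
\]
For $j\in\mathbb Z$, let $x_j\in[j-R_0,j]$ be given by Lemma~\ref{lem:tension}, and put
\[
m_j=\int_j^{j+1}\rho,\qquad m_j'=\int_{j-L}^{x_j}\rho,\qquad \cD_j=\int_{j-L}^j\rho\,|\psi'|^2 .
\]
Then $P_k(x_j)\ge e^{-kL}m_j'$ and $Q_k(x_j)\ge e^{-kL}m_j$. For $y\in[j,j+1)$ we integrate $T'=\rho\psi'$ from $y-L$ to $x_j$ and obtain
\[
m_j\,T(y-L)\le m_j\sqrt{m_j'\cD_j}-\delta e^{-2kL}m_j^2m_j'\le\frac{e^{2kL}}{4\delta}\,\cD_j .
\]
We sum over $j$ and treat $T(y+L)$ symmetrically. This shows that $\mathcal G+\Lambda E$ is nonincreasing for some constant $\Lambda$. Consequently $\int|x-\bar x|\rho\le\mathcal G+L$ is bounded.

2. \emph{Every limit point is a translate of $\rho_F$.} By Step 1 and Lemma~\ref{lem:basic}, a limit point is a steady state of unit mass. Its stress $T$ is constant and vanishes at infinity, so $T\equiv0$. By Lemma~\ref{lem:tension}, every interval of length $R_0$ contains a point with no mass on one of its sides. The support is therefore compact, and Proposition~\ref{prop:steady} applies.

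3. \emph{The limit point is unique.} By Step 1 there is $R$ such that all limit points are supported in $[-R+1,R-1]$. They form a compact set, and each of them satisfies $P_k(R)-(1+\eps)P_\kappa(R)=2\psi'(R)>0$. Since $Q_\kappa\le Q_k$, we get for large $t$
\[
\frac d{dt}\int(x-R)_+\rho=T(R)\le\tfrac12Q_k(R)\big((1+\eps)P_\kappa(R)-P_k(R)\big)\le0 .
\]
So $\int(x-R)_+\rho$ converges, and likewise $\int(-R-x)_+\rho$. As $\bar x$ is conserved, $\int\max(-R,\min(x,R))\rho$ converges as well. Its limit is the centre of every limit point. We conclude by Lemma~\ref{lem:basic}(c).
\end{proof}

\section{Convergence to the flock profile in two dimensions}\label{sec:2d}

In the plane the swarm can no longer be cut at a point, and a different mechanism is needed.

\begin{theorem}\label{thm:2d}
Let $n=2$. For every $\ell\in(0,1)$ there is $\eps_*(\ell)>0$ such that, if $1<C<1+\eps_*$, then $A>0$ and every solution converges to $\rho_F(\cdot-\bar x)$ in $L^p$ for all $1\le p<\infty$.
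\end{theorem}

We begin with a construction that is valid in any dimension. Until the end of the proof of Proposition~\ref{prop:cohesion}, $n\ge1$ is arbitrary and the constants implied by $\lesssim$ depend only on $n$.

Let $\gamma(x)=e^{-|x|^2/2}$. To a probability measure $\pi$, thought of as a distribution of cluster centres $\theta$, we associate
\[
f=\gamma\star\pi,\qquad \Phi=\tfrac12|x|^2+\log f,\qquad \pi_x(d\theta)=\frac{\gamma(x-\theta)}{f(x)}\,\pi(d\theta).
\]
Then $\nabla\Phi(x)=\int\theta\,d\pi_x$, and $D^2\Phi(x)$ is the covariance matrix of $\pi_x$. In particular $\Phi$ is convex, so that
\[
B(x,y):=\big(\nabla\Phi(x)-\nabla\Phi(y)\big)\cdot z\ge0,\qquad z:=x-y .
\]
For compactly supported probability measures $\pi$ and $\mu$, we say that $\pi$ is \emph{fitted} to $\mu$ if
\begin{equation}\label{eq:fit}
\int\frac{\gamma(x-\theta)}{f(x)}\,d\mu(x)\le1\qquad\text{for all }\theta\in\R^n .
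\end{equation}
This is the first-order condition for $\pi$ to maximize the likelihood $\int\log f\,d\mu$, see \cite{Lindsay}. We write $\mu_\theta=\gamma(\cdot-\theta)f^{-1}\mu$, $b=\theta-\theta'$, and
\[
\cJ(\pi)=\iint|b|^2e^{-|b|^2/8}\,d\pi(\theta)\,d\pi(\theta').
\]
This quantity vanishes only if $\pi$ is a Dirac mass.

\begin{lemma}\label{lem:pairs}
Let $\pi$ be fitted to $\mu$.
\begin{enumerate}
\item[(a)] We have $\mu=\int\mu_\theta\,d\pi(\theta)$. For $\pi$-almost every $\theta$, $\mu_\theta$ is a probability measure with mean $\theta$, and
\begin{equation}\label{eq:subg}
\int e^{\xi\cdot(x-\theta)}\,d\mu_\theta(x)\le e^{|\xi|^2/2}\qquad\text{for all }\xi\in\R^n .
\end{equation}
Moreover $(\mu_\theta\otimes\mu_{\theta'})(|z|<\frac12)\lesssim e^{-3|b|^2/16}$ for almost all $\theta,\theta'$.
\item[(b)] For every symmetric weight $w(x,y)\ge0$,
\[
\iint Bw\,d\mu\,d\mu\le\iint|b|^2\Big(\iint|z|^2w\,d\mu_\theta(x)\,d\mu_{\theta'}(y)\Big)d\pi(\theta)\,d\pi(\theta').
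\]
\item[(c)] $\displaystyle\iint_{|z|\ge1/2}B\,e^{-|z|^2/64}\,d\mu\,d\mu\gtrsim\cJ(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By definition
\begin{equation}\label{eq:bayes}
\pi_x(d\theta)\,\mu(dx)=\mu_\theta(dx)\,\pi(d\theta).
\end{equation}
This gives the decomposition of $\mu$, and shows that equality holds in \eqref{eq:fit} $\pi$-almost everywhere. Inequality \eqref{eq:subg} is \eqref{eq:fit} at the point $\theta+\xi$, and expanding it at $\xi=0$ identifies the mean. Under $\mu_\theta\otimes\mu_{\theta'}$ the variable $z-b$ has moment generating function at most $e^{|\xi|^2}$. So the event $|z|<\frac12$ has probability at most $\exp(-(|b|-\frac12)_+^2/4)$.

(b) It suffices to consider bounded $w$. Since $B=\iint b\cdot z\,d\pi_x(\theta)\,d\pi_y(\theta')$, identity \eqref{eq:bayes} yields
\[
\iint Bw\,d\mu\,d\mu=\iint I_w\,d\pi\,d\pi,\qquad I_w(\theta,\theta')=\iint(b\cdot z)\,w\,d\mu_\theta(x)\,d\mu_{\theta'}(y).
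\]
Exchanging $x$ and $y$ multiplies the measure $\mu_\theta\otimes\mu_{\theta'}$ by $e^{-b\cdot z}$. Therefore
\[
I_w=\iint_{b\cdot z>0}(b\cdot z)\big(1-e^{-b\cdot z}\big)\,w\,d\mu_\theta\,d\mu_{\theta'},
\]
and hence $0\le I_w\le|b|^2\iint|z|^2w\,d\mu_\theta\,d\mu_{\theta'}$.

(c) For $w\equiv1$ we have $I_w=|b|^2$ exactly, because $z$ has mean $b$. By the last bound, the set $|z|<\frac12$ contributes at most $|b|^2/4$ to this value. On the set $|z|>2|b|+M$ we have $|z-b|>\max(M,|z|/2)$. By \eqref{eq:subg} this set also contributes at most $|b|^2/4$ if $M=M(n)$ is large. The remaining set thus contributes at least $|b|^2/2$, and on it $e^{-|z|^2/64}\ge e^{-M^2/32}e^{-|b|^2/8}$.
\end{proof}

We apply this lemma to a general radial potential. Put $\omega(r)=U'(r)/r$. A \emph{measure solution} of \eqref{eq:agg} is a narrowly continuous curve of probability measures, with supports bounded on finite time intervals, such that
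\begin{equation}\label{eq:weak}
\frac d{dt}\int\varphi\,d\rho=-\frac12\iint_{x\ne y}\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot z\;\omega(|z|)\,d\rho\,d\rho
\end{equation}
holds in the integrated sense for all smooth $\varphi$. The empirical measures of \eqref{eq:part} are examples.

\begin{prop}\label{prop:cohesion}
For each $n\ge1$ there is $\eps_n>0$ with the following property. Let $U\in C^1(0,\infty)$ with $\min(r,1)\,U'(r)$ bounded, and assume that for some $\alpha>0$
\begin{equation}\label{eq:H}
U'(r)\ge\alpha\,re^{-r^2/64}\ \text{ for }r\ge\tfrac12,\qquad rU'(r)\ge-\eps_n\alpha\ \text{ for }r<\tfrac12 .
\end{equation}
Then every measure solution satisfies, for all $t\ge0$,
\begin{equation}\label{eq:var}
\int|x-\bar x|^2\,d\rho(t)\le2\int|x-\bar x|^2\,d\rho_0+2n\log2 .
\end{equation}
Every narrow limit point $\rho_\infty$ as $t\to\infty$ satisfies $\int e^{\xi\cdot(x-\bar x)}d\rho_\infty\le e^{|\xi|^2/2}$ for all $\xi$.
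\end{prop}

\begin{proof}
Assume $\bar x=0$, and define
\[
\cF(t)=\max_\pi J(t,\pi),\qquad J(t,\pi)=\int\Big(\tfrac12|x|^2+\log(\gamma\star\pi)\Big)\,d\rho(t).
\]
Using $\gamma\le1$, and testing with the standard Gaussian measure $\pi$, we find
\begin{equation}\label{eq:equiv}
\frac14\int|x|^2d\rho-\frac n2\log2\le\cF\le\frac12\int|x|^2d\rho .
\end{equation}

1. \emph{$\cF$ may be differentiated with $\pi$ frozen.} On a finite time interval the supports lie in a closed ball. Projecting $\pi$ onto this ball does not decrease $f$ there. So the maximum is attained in the compact set of probability measures on the ball, to which we restrict $\pi$. The variations $(1-s)\pi+s\delta_\theta$ show that a maximizer is fitted to $\rho(t)$.

The function $J$ is Lipschitz in $t$, uniformly in $\pi$. The expression \eqref{eq:weak} for $\partial_tJ$ is continuous in $\pi$, uniformly in $t$. Using a countable dense set of measures $\pi$, we see that for almost every $t$ the function $\cF$ and all the functions $J(\cdot,\pi)$ are differentiable at $t$, the latter with derivative \eqref{eq:weak}. If $\pi$ is optimal at such a time, then $\cF-J(\cdot,\pi)$ has a minimum there. Hence $\cF'=-\frac12\iint_{x\neq y} B\omega\,d\rho\,d\rho$.

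2. \emph{$\cF$ is nonincreasing.} By \eqref{eq:H} and Lemma~\ref{lem:pairs}(c), the pairs with $|z|\ge\frac12$ contribute at least a multiple of $\alpha\cJ$ to $\iint B\omega\,d\rho\,d\rho$. For the other pairs $-\omega\le\eps_n\alpha|z|^{-2}$. By Lemma~\ref{lem:pairs}(a),(b), their negative contribution is at most a multiple of $\eps_n\alpha\cJ$. For small $\eps_n$ we obtain
\[
-\cF'\gtrsim\alpha\,\cJ(\pi).
\]
Together with \eqref{eq:equiv} this proves \eqref{eq:var}.

3. \emph{Limit points have Gaussian tails.} Let $\rho(t_j)\to\rho_\infty$. Since $\cF'$ is integrable, there are $s_j\to0$ and maximizers $\pi_j$ at the times $t_j+s_j$ with $\cJ(\pi_j)\to0$. By \eqref{eq:weak} the shift does not change the limit. By Lemma~\ref{lem:pairs}(a) and Jensen's inequality, the $\pi_j$ have mean zero and bounded second moments. Therefore $\pi_j\to\delta_0$. For every $M>0$, \eqref{eq:subg} gives
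\[
\int\min(e^{\xi\cdot x},M)\,d\rho(t_j+s_j)\le\int\min\big(e^{\xi\cdot\theta+|\xi|^2/2},M\big)\,d\pi_j(\theta).
\]
We let $j\to\infty$ and then $M\to\infty$.
\end{proof}

We return to the Quasi-Morse potential.

\begin{lemma}\label{lem:compact}
Let $n\le3$. A steady state of unit mass satisfying $\int e^{\xi\cdot x}\rho\le2e^{|\xi|^2/2}$ for all $\xi$ has compact support.
\end{lemma}

\begin{proof}
Let $|x|=R$ be large. For $|y|\le R/2$ we have $R^{-1}x\cdot\nabla W(x-y)\ge e^{-2kR}$. The mass outside $B(0,R/2)$ is $O(e^{-\delta R^2})$ for some $\delta>0$. As $\nabla W\in L^{5/4}$ and $\rho$ is bounded, this mass contributes $O(e^{-\delta R^2/5})$ to $\nabla\psi(x)$. Hence $\nabla\psi(x)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
We write $U'=(G_\kappa'-G_k')+\eps G_\kappa'$, where $G_k'=-kK_1(kr)/2\pi$. The first term is positive, because $sK_1(s)$ is decreasing, and is comparable to $r^{-1/2}e^{-kr}$ for $r\ge\frac12$. There it dominates $|G_\kappa'|$ up to a constant, while $rG_\kappa'$ and $rG_k'$ are bounded. So \eqref{eq:H} holds for small $\eps$, with $\alpha$ independent of $\eps$, and $A>0$ as well.

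By Proposition~\ref{prop:cohesion} and Lemma~\ref{lem:basic}, the solution is tight, and each limit point is a steady state with unit mass and centre of mass $\bar x$. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:steady} it equals $\rho_F(\cdot-\bar x)$. Lemma~\ref{lem:basic}(c) finishes the proof.
\end{proof}

\section{Convergence to the flock profile in three dimensions}\label{sec:3d}

For $n=3$ the quantity $rU'(r)$ is unbounded at the origin, and Proposition~\ref{prop:cohesion} does not apply. A light but very dense piece of the swarm can indeed expand faster than it is attracted. We pay for this expansion with an entropy term that only acts where the density is much larger than $f$.

\begin{theorem}\label{thm:3d}
Let $n=3$. For every $\ell\in(0,1)$ there is $\eps_*(\ell)>0$ such that, if $1<C\ell<1+\eps_*$, then $A>0$ and every solution converges to $\rho_F(\cdot-\bar x)$ in $L^p$ for all $1\le p<\infty$.
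\end{theorem}

\begin{proof}
In this proof $\eps$ is small, and all constants depend on $k$ and $\ell$ but not on $\eps$ or on the solution. We have
\[
4\pi r^3\omega(r)=(1+kr)e^{-kr}-(1+\eps)(1+\kappa r)e^{-\kappa r}.
\]
With $m(r)=(1+r)^{-2}e^{-kr}$, it follows that
\begin{align}
&m\lesssim\omega\lesssim m,\qquad \Gamma\lesssim\omega &&\text{for }r\ge\tfrac12,\label{eq:far}\\
&{-\omega}\lesssim\eps r^{-3},\qquad r|\omega|\lesssim1+\eps r^{-2},\qquad\Gamma\lesssim r^{-1}&&\text{for }r<\tfrac12.\label{eq:near}
\end{align}

1. \emph{The modified functional.} Set $K=\eps^{-5/2}$. Choose $h\in C^2(\R)$ with $0\le h'\le\frac14$, such that $h=0$ on $(-\infty,\log K]$ and $h'=\frac14$ on $[\log2K,\infty)$. Define
\[
\cF_*(t)=\max_\pi\int\Big(\tfrac12|x|^2+\log f+h\big(\log(\rho/f)\big)\Big)\rho\,dx\ \ge\ \cF(t).
\]
The integrand is increasing in $f$, so Step 1 of the proof of Proposition~\ref{prop:cohesion} applies again. Let $\pi$ be a maximizer and $\chi=h'(\log(\rho/f))$. The first-order condition now says that $\pi$ is fitted to
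\[
\mu=\frac{(1-\chi)\rho}{\int(1-\chi)\rho},\qquad\text{where}\quad \tfrac12\rho\le\mu\le2\rho .
\]
Put $\eta=-\nabla\log f=x-\nabla\Phi$. By \eqref{eq:char}, for almost every $t$,
\begin{equation}\label{eq:dF}
\cF_*'=-\eps\int\chi\rho^2+\iint\Big(-\tfrac12B\omega+\chi(x)\big(\Gamma(z)-\omega\,\eta(x)\cdot z\big)\Big)\rho(x)\rho(y)\,dx\,dy .
\end{equation}
We will use the set $H=\{\rho>2Kf\}$, on which $\chi=\frac14$, and the function
\[
f^\sharp(x)=\int e^{-|x-\theta|^2/4}\,d\pi(\theta)\ge f(x).
\]

2. \emph{Pairs with $|z|\ge\frac12$.} Since $\eta(x)-\eta(y)=z-\nabla\Phi(x)+\nabla\Phi(y)$,
\[
-\eta(x)\cdot z=B-|z|^2-\eta(y)\cdot z\le B-\tfrac12|z|^2+\tfrac12|\eta(y)|^2 .
\]
As $\chi\le\frac14$, the terms containing $B$ add up to at most $-\frac14\iint_{|z|\ge1/2}B\omega\rho\rho$. By \eqref{eq:far} and Lemma~\ref{lem:pairs}(c), this is at most $-\delta_0\cJ$ with $\delta_0>0$. For the other terms we use $|\eta(y)|^2\le\int|y-\theta|^2d\pi_y$ and \eqref{eq:bayes}. They add up to at most $\int\chi\rho\,\mathcal R$, where, for some constant $\Lambda$,
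\[
\mathcal R(x)=\int\!\!\int_{|z|\ge1/2}\Big(\Lambda+|y-\theta|^2-\tfrac14|z|^2\Big)\omega(|z|)\,d\mu_\theta(y)\,d\pi(\theta).
\]
Let $D=|x-\theta|$. We have $|\log m(|z|)-\log m(D)|\le(k+2)|y-\theta|$. By \eqref{eq:subg}, the positive part of the inner integral is therefore $\lesssim m(D)$. Also by \eqref{eq:subg}, half of the mass of $\mu_\theta$ lies within a fixed distance of $\theta$. So for large $D$ the term with $|z|^2$ has size $\gtrsim D^2m(D)$, and the inner integral is below $-e^{-D^2/4}$. For all $D$ it is thus at most $\Lambda_1e^{-D^2/2}-e^{-D^2/4}$, with a constant $\Lambda_1$. Hence
\begin{equation}\label{eq:R}
\mathcal R\le\Lambda_1f-f^\sharp .
\end{equation}

3. \emph{The term $-B\omega$ for pairs with $|z|<\frac12$ and $x,y\notin H$.} Outside $H$ the density of $\mu_{\theta'}$ is at most $4K$. Let $\nu=(\mu_\theta\otimes\mu_{\theta'})(|z|<\frac12)$. Splitting at $|z|=(\nu/K)^{1/3}$ and using Lemma~\ref{lem:pairs}(a), we get
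\[
\iint_{|z|<1/2,\;y\notin H}|z|^{-1}d\mu_\theta\,d\mu_{\theta'}\lesssim K^{1/3}\nu^{2/3}\lesssim K^{1/3}e^{-|b|^2/8}.
\]
By \eqref{eq:near} and Lemma~\ref{lem:pairs}(b), these pairs contribute at most a multiple of $\eps K^{1/3}\cJ=\eps^{1/6}\cJ$.

4. \emph{All remaining terms with $|z|<\frac12$.} Fix $x$ and define $d\ge1$ by $d^2=1+\log(f^\sharp(x)/f(x))$. Jensen's inequality gives $\int|x-\theta|^2d\pi_x\le4d^2$, and so $|\eta(x)|\le2d$. For $|x'-x|\le\frac12$ it also gives $f(x')\ge f(x)e^{-d-1/8}$ and
\[
\exp\Big(\frac18\int|x'-\theta|^2d\pi_{x'}\Big)\le\frac1{f(x')}\int e^{-3|x'-\theta|^2/8}d\pi\lesssim\frac{f^\sharp(x)}{f(x')}.
\]
Consequently
\begin{equation}\label{eq:d}
|\nabla\log f|\lesssim d\quad\text{and}\quad|D^2\Phi|\lesssim d^2\qquad\text{on }B(x,\tfrac12).
\end{equation}
In the part of the term $-B\omega$ not covered by Step 3 we may assume $x\in H$, by symmetry. By \eqref{eq:near} and \eqref{eq:d}, all remaining terms are then bounded by a multiple of
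\[
\int\chi(x)\rho(x)\int_{|z|<1/2}\Big(\frac d{|z|}+\frac{\eps d^2}{|z|^2}\Big)\rho(y)\,dy\,dx .
\]
We split the inner integral at $|z|=\sigma\sqrt\eps/d^2$, where $\sigma\in(0,\frac12)$ is to be chosen.

On the inner ball the kernel is radially decreasing and has integral $\lesssim\sigma\eps$. If $y\notin H$ lies in this ball and $\chi(x)>0$, then $\rho(y)\le2Kf(y)\lesssim Kf(x)\le\rho(x)$ by \eqref{eq:d}. So the inner ball contributes
\[
\lesssim\sigma\eps\int\chi\rho\,\big(\rho+\mathcal M(\rho\mathbf 1_H)\big)\lesssim\sigma\eps\int\chi\rho^2 ,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. We used its boundedness on $L^2$, together with $\mathbf 1_H\le4\chi$.

Outside the inner ball the kernel is $\lesssim\sigma^{-2}\eps^{-1/2}d^6$. By \eqref{eq:subg} and H\"older's inequality,
\[
\int_{B(x,1/2)}\rho\le2\int e^{-(|x-\theta|-\frac12)_+^2/2}d\pi\lesssim\int e^{-7|x-\theta|^2/16}d\pi\le f^{3/4}(f^\sharp)^{1/4}.
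\]
Since $d^6\lesssim(f^\sharp/f)^{1/4}$, this part contributes at most a multiple of
\[
\sigma^{-2}\eps^{-1/2}\int\chi\rho\sqrt{ff^\sharp}.
\]
By Young's inequality the contribution is at most $\int\chi\rho\,(f^\sharp+\Lambda_2\sigma^{-4}\eps^{-1}f)$, with a constant $\Lambda_2$.

5. \emph{Conclusion.} We insert these bounds in \eqref{eq:dF}. The term $f^\sharp$ is cancelled by \eqref{eq:R}, and $f\le\eps^{5/2}\rho$ wherever $\chi>0$. Hence, for a constant $\Lambda_3$,
\[
\cF_*'\le-\big(\delta_0-\Lambda_3\eps^{1/6}\big)\cJ-\eps\big(1-\Lambda_3\sigma-\Lambda_3\sigma^{-4}\eps^{1/2}\big)\int\chi\rho^2 .
\]
Choosing first $\sigma$ and then $\eps$ small gives $\cF_*'\le-\frac12\delta_0\cJ$. Since $\cF_*(0)$ is finite, \eqref{eq:equiv} shows that the second moment is bounded.

We now repeat Step 3 of the proof of Proposition~\ref{prop:cohesion}, using $\frac12\rho\le\mu\le2\rho$. The measures $\pi_j$ have bounded second moments, and a subsequence converges to some $\delta_{\theta_0}$. So each limit point satisfies $\int e^{\xi\cdot(x-\theta_0)}\rho_\infty\le2e^{|\xi|^2/2}$. It is a steady state with unit mass and centre of mass $\bar x$. Lemma~\ref{lem:compact}, Proposition~\ref{prop:steady} and Lemma~\ref{lem:basic}(c) complete the proof.
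\end{proof}

\section{Further properties of the Quasi-Morse dynamics}\label{sec:further}

The next two results need no smallness of the repulsion. They show that the curve $C\ell^n=1$, which bounds the existence region in \cite{CHM}, is also the threshold for the dynamics.

\begin{theorem}\label{thm:stab}
Let $n\le3$, $A>0$, $L>R_F$ and $M>0$. There is $\delta>0$ such that, if $\rho_0\le M$ is supported in $\overline B(\bar x,L)$ and $E(\rho_0)\le E(\rho_F)+\delta$, then the solution remains supported in this ball and converges to $\rho_F(\cdot-\bar x)$ in $L^p$ for all $1\le p<\infty$. Its narrow distance to this limit tends to zero with $\delta$, uniformly in time.
\end{theorem}

\begin{proof}
Let $\bar x=0$, and let $M'\ge\|\rho_F\|_\infty$ be a bound as in Lemma~\ref{lem:basic}(a). The centred probability densities bounded by $M'$ and supported in $\overline B(0,L)$ form a weak-$*$ compact set. On this set $E$ is continuous, and so is $\rho\mapsto\nabla\psi$ in the uniform norm. By Proposition~\ref{prop:steady}, $\rho_F$ is the only minimizer there. For small $\delta$, every element with energy at most $E(\rho_F)+\delta$ is thus close to $\rho_F$, and satisfies $x\cdot\nabla\psi>0$ on $|x|=L$. As the energy decreases, no trajectory can leave the ball. All limit points are then compactly supported steady states, and we conclude by Proposition~\ref{prop:steady} and Lemma~\ref{lem:basic}(c).
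\end{proof}

\begin{theorem}\label{thm:spread}
Let $n\le3$ and $A\le0$. Then every solution satisfies $\|\rho(t)\|_\infty\to0$.
\end{theorem}

\begin{proof}
A steady state satisfies $\int\rho\,\Delta\psi=0$, that is, $\int|\xi|^2\widehat W|\widehat\rho|^2=0$. By \eqref{eq:What} it vanishes. Lemma~\ref{lem:basic}(b) then gives $\|\Gamma\star\rho(t)\|_\infty\to0$, and the claim follows from \eqref{eq:char} and \eqref{eq:logistic}.
\end{proof}

\section{Variants of Morse-type potentials}\label{sec:variants}

Proposition~\ref{prop:cohesion} uses no differential equation for $W$. It therefore applies to the original Morse potential in all dimensions, and directly at the level of particles.

\begin{theorem}\label{thm:morse}
For each $n\ge1$ there is $\delta_n>0$ such that the conclusions of Proposition~\ref{prop:cohesion} hold for the Morse potential \eqref{eq:morse} whenever $0<\ell<1$ and $0<C\le\ell+\delta_n(1-\ell)$. In particular, every solution of \eqref{eq:part} satisfies
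\[
\frac1N\sum_{i=1}^N|x_i(t)-\bar x|^2\le\frac2N\sum_{i=1}^N|x_i(0)-\bar x|^2+2n\log2
\]
for all $N$ and all $t\ge0$.
\end{theorem}

The potential has a repulsive core as soon as $C>\ell$. The theorem thus covers an open set of attractive-repulsive parameters, for every value of $\ell$.

\begin{proof}
With $\tau=1/\ell-1$ we have $U'(r)\ge e^{-r}(1-e^{-\tau r}-\delta_n\tau e^{-\tau r})$. For $r\ge\frac12$ we have $\tau e^{-\tau r}\le2(1-e^{-\tau r})$. If $\delta_n\le\frac14$, this gives $U'(r)\ge\frac12(1-e^{-\tau/2})e^{-r}$. So the first condition in \eqref{eq:H} holds with $\alpha$ a universal multiple of $1-\ell$. For all $r$ we have $rU'(r)\ge-\delta_n(1-\ell)(r/\ell)e^{-r/\ell}\ge-\delta_n(1-\ell)$. The second condition follows for small $\delta_n$.
\end{proof}

The generalized Morse potentials $U(r)=Ce^{-(r/\ell)^p/p}-e^{-r^p/p}$ of \cite{CHM}, with $0<p<2$, are covered too. For them $U'(r)=r^{p-1}(e^{-r^p/p}-C\ell^{-p}e^{-(r/\ell)^p/p})$, which satisfies \eqref{eq:H} when $\ell<1$ and $C\ell^{-p}-1$ is small enough.

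\section{Conclusion}

We have shown that an exponentially decaying attraction can gather an arbitrary swarm into one flock. For the Morse potential on the line, every solution converges to the flock profile if $C\ell<1$ and spreads otherwise. For Quasi-Morse potentials in two and three dimensions, the curve $C\ell^n=1$ separates an asymptotically stable flock from spreading, and the flock attracts all solutions when the repulsion is weak.

We have not proved global convergence in the rest of the region $C\ell^n<1$ for $n=2,3$. What is missing is a multidimensional counterpart of Lemma~\ref{lem:tension}. Our global estimates control a moment of the swarm, and not the radius of its support as in \cite{BCY}. They give no rate of convergence, and in one dimension they do not identify $x_\infty$ with the centre of mass. These questions, as well as the corresponding results for the self-propelled model of \cite{DCBC}, are left open.

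\appendix
\section{Proof of Proposition \ref{prop:steady}}\label{app}

A steady state may a priori have many components, with a different value of $\psi$ on each. Overdetermined problems of this kind were treated by Sirakov \cite{Sirakov} on smooth domains, following Serrin's use of moving planes \cite{Serrin}. We adapt this approach so that no regularity of the support is needed.

Let $\rho\ne0$ be a steady state with compact support $S$. Put $\lambda=k^2+A$, $\phi=-\psi/\eps$ and $g=\lambda G_k\star\rho$. These functions are in $C^1\cap W^{2,p}$ for $1<p<\infty$, tend to zero at infinity, and satisfy
\begin{equation}\label{eq:sys}
(\kappa^2-\Delta)\phi=g-\rho,\qquad(k^2-\Delta)g=\lambda\rho,\qquad\nabla\phi=0\ \text{ on }S .
\end{equation}
For a unit vector $e$, let $\Sigma_s=\{x\cdot e>s\}$. Write $x^s$ for the reflection of $x$ in $\partial\Sigma_s$, and $u^s(x)=u(x^s)$. We call $(e,s)$ \emph{strict} if $g^s>g$ in $\Sigma_s$ and $\partial_eg<0$ on $\partial\Sigma_s$. We call it \emph{admissible} if $(e,s')$ is strict for all $s'\ge s$. By the strong maximum principle and Hopf's lemma,
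\begin{equation}\label{eq:strict}
\rho^s\ge\rho\ \text{ and }\ \rho^s\not\equiv\rho\ \text{ in }\Sigma_s\quad\Longrightarrow\quad(e,s)\text{ is strict}.
\end{equation}
In particular $(e,s)$ is admissible if $S\cap\Sigma_s=\emptyset$.

\medskip
1. \emph{Admissibility is an open condition on $(e,s)$.} By the last remark and compactness, it suffices to show that strictness is open. Since $g\in C^1$ and $S$ is compact, the inequalities $g^s>g$ on $S\cap\Sigma_s$ and $\partial_eg<0$ on $S\cap\partial\Sigma_s$ persist under small perturbations of a strict pair. Indeed, a sequence of violations would converge either to a point of $\Sigma_s$ with $g^s\le g$, or, by the mean value theorem, to a point of $\partial\Sigma_s$ with $\partial_eg\ge0$. In $\Sigma_s\setminus S$ we have $(k^2-\Delta)(g^s-g)\ge0$. If $S$ meets $\Sigma_s$, the strong maximum principle and Hopf's lemma extend both inequalities to the points outside $S$. Otherwise \eqref{eq:strict} applies.

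In Steps 2--4 the pair $(e,s)$ is admissible.

\medskip
2. \emph{We have $\phi^{s'}\ge\phi$ in $\Sigma_{s'}$ for all $s'\ge s$.} If not, then for small $\delta>0$ the function
\[
Y(x,s')=\phi(x)-\phi(x^{s'})-2\delta\,(x\cdot e-s'),\qquad s\le s'\le x\cdot e,
\]
has a positive supremum. It is attained, because $\phi$ vanishes at infinity. At a maximum point $x\cdot e>s'$, so $s'$ can be increased, and this gives $\partial_e\phi(x^{s'})\ge\delta$. Hence $x^{s'}\notin S$. By \eqref{eq:sys}, near $x$,
\[
\Delta_xY=\kappa^2(\phi-\phi^{s'})+(g^{s'}-g)+\rho>0 .
\]
This is impossible at a maximum.

\medskip
3. \emph{The density is nonincreasing in the direction $e$ in $\Sigma_s$.} By Step 2, $u=-\partial_e\phi\ge0$ in $\Sigma_s$. The open set $\{u>0\}$ does not meet $S$, so on it $(\kappa^2-\Delta)u=-\partial_eg>0$. Test this equation with $\zeta\min(1,(u/\delta-1)_+)$, where $0\le\zeta\in C_c^\infty(\Sigma_s)$, and let $\delta\to0$. This gives Kato's inequality
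\[
(\kappa^2-\Delta)u\le-\partial_eg\,\mathbf 1_{u>0}\le-\partial_eg\qquad\text{in }\Sigma_s .
\]
Since $(\kappa^2-\Delta)u=-\partial_eg+\partial_e\rho$ as distributions, we get $\partial_e\rho\le0$. The strong maximum principle also shows that $u>0$ in $\Sigma_s\setminus S$.

\medskip
4. \emph{We have $\rho^s\ge\rho$ in $\Sigma_s$.} Let $x\in S\cap\Sigma_s$. By Steps 1 and 3, near $x$ the density is nonincreasing in all directions close to $e$. Hence $x'=x-te$ is an interior point of $S$ for small $t>0$. Near $x'$ the function $\phi$ equals a constant $\phi_0$, and $g-\kappa^2\phi_0=\rho\ge0$.

Suppose that the segment from $x'$ to $(x')^s$ contains a first point $y$ near which $\phi$ is not constant. Then $y=(x')^{s'}$ with $s\le s'<x'\cdot e$, and $\phi(y)=\phi_0$. By Step 2, $\phi\ge\phi_0$ near $y$. By strictness, $g(y)>g(x')\ge\kappa^2\phi(y)$. Almost everywhere we have
\[
-\Delta\phi=(g-\kappa^2\phi)\,\mathbf 1_{\nabla\phi\ne0},
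\]
so $\phi$ is superharmonic near its local minimum $y$. It is thus constant near $y$, a contradiction.

Letting $t\to0$, we conclude that $\phi^s=\phi$ on $S\cap\Sigma_s$. By \eqref{eq:sys}, $\rho^s-\rho=g^s-g\ge0$ almost everywhere on this set. In the rest of $\Sigma_s$ we have $\rho=0$.

\medskip
5. \emph{Radial symmetry.} Let $s_*$ be the infimum of the admissible values of $s$ for a given $e$. It is finite by Step 4, and $\rho^{s_*}\ge\rho$ in $\Sigma_{s_*}$. If equality failed, $(e,s_*)$ would be admissible by \eqref{eq:strict}, contradicting Step 1. So $\rho$ is symmetric about $\partial\Sigma_{s_*}$, which must contain the centre of mass. As $e$ is arbitrary, Step 3 shows that, after a translation, $\rho$ is radially nonincreasing, $S$ is a ball of some radius $R$, and $\phi'<0$ for $r>R$. On this ball $\phi$ is a constant $\phi_0$, and \eqref{eq:sys} gives
\[
\rho=g-\kappa^2\phi_0,\qquad(\Delta+A)g=\lambda\kappa^2\phi_0 .
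\]
This is the asserted form of $\rho$.

\medskip
6. \emph{Uniqueness.} Let $\rho_1,\rho_2$ be two centred steady states of unit mass, with radii $R_1\le R_2$. By Plancherel's identity,
\[
\int\rho_1\,\partial_{11}\phi_2=\int\rho_2\,\partial_{11}\phi_1=-\int\partial_1\phi_1\;d(\partial_1\rho_2).
\]
The left-hand side vanishes. If $R_1<R_2$, the right-hand side is negative, because $\phi_1'\le0$ with strict inequality for $r>R_1$, where $\rho_2$ decreases to zero. So $R_1=R_2=R$. By Step 5, a nontrivial linear combination of $\rho_1$ and $\rho_2$ is constant on $B(0,R)$, and so is its convolution with $G_k$. Since $G_k\star\mathbf 1_{B(0,R)}$ is not constant on this ball, the combination vanishes. The mass constraint gives $\rho_1=\rho_2$.

\medskip
7. \emph{Existence and minimality.} We use \cite[Theorem 1.4]{CCP}. It implies that a radial, lower semicontinuous, locally integrable potential, which is bounded below and increases strictly to $0$ outside a ball, has an energy minimizer as soon as some probability measure has negative energy. Moreover, all minimizers are then compactly supported. These hypotheses hold here: as $\widehat W(0)<0$, the uniform distribution on a large ball has negative energy.

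Let $\rho$ be a minimizer. The inequality $E(e^{t\Delta}\rho)\ge E(\rho)$ reads
\[
\int\frac{1-e^{-2t|\xi|^2}}{t}\,\widehat W\,|\widehat\rho|^2\le0 .
\]
Letting $t\to0$ and using \eqref{eq:What}, we find $\rho\in L^2$, and hence $\psi\in H^2$. By the Euler--Lagrange condition \cite{CCP}, $\psi$ is constant almost everywhere on $\{\rho>0\}$. So $\nabla\psi=0$ and $\eps\rho=\Gamma\star\rho$ there. As $\Gamma\in L^2$, $\rho$ is bounded. Thus every minimizer is a compactly supported steady state, which completes the proof.\qed

\end{document}
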